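\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\cg}{\mathfrak c}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\de}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\U}{\mathrm U}
\newcommand{\tto}{\rightrightarrows}

\title{A Banach-Lie group without differentiable functions,\\
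and geometry without partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a connected Banach-Lie group on which every $C^1$ function is constant. By the same method we show that the de~Rham theorem fails for the unitary group of a commutative von Neumann algebra, that a metrizable Banach manifold need not have a connection, that an Atiyah sequence need not split over a contractible base, and that a Lie bracket on an anchored Banach bundle need not be localizable. The last result answers a question of Belti\c t\u a, Goli\'nski, Jakimowicz and Pelletier. None of these phenomena occurs on separable manifolds modeled on $C^*$-algebras, although such manifolds in general have no smooth partitions of unity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most global constructions in differential geometry rely on smooth partitions of unity. On Banach manifolds this tool is often missing. Spaces as common as $C[0,1]$ and $\ell^1$ have no differentiable bump functions (\cite{Ku54}, \cite{BF66}), and the same difficulty affects many manifolds associated with operator algebras. For that reason several basic statements have been either proved under a hypothesis such as smooth paracompactness or adopted as assumptions:
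\begin{itemize}
\item smooth functions separate points (cf. \cite{Ee66}, \cite[\S 27]{KM97});
\item de~Rham cohomology agrees with real cohomology (cf. \cite[\S 34]{KM97});
\item connections, sprays and local additions exist (cf. \cite{La01}, \cite{SW15}, \cite{PS26});
\item a Lie bracket on the global sections of an anchored bundle is localizable, that is, it extends to the sheaf of local sections (cf. \cite{CP12}, \cite{BGJP19}, \cite{GJ25}).
\end{itemize}
The last statement enters the very definition of a Banach-Lie algebroid. Localizability is necessary for integrability \cite[Th.~4.19]{BGJP19}, and local integrability over a paracompact base was recently characterized by a stronger first-order condition \cite{Sha26}. Whether a non-localizable bracket exists was left open in \cite{CP12} and in \cite[Rem.~4.6]{BGJP19}. For the other three statements we know of no earlier metrizable counterexample.

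We prove in ZFC that all four statements are false for metrizable Banach manifolds. We also prove that all four are true for a large class of separable manifolds, which includes the groupoids of generalized inverses and of partial isometries of any separable unital $C^*$-algebra.

The material is arranged in the following way.
Section~\ref{S2} fixes the terminology and records the set theory that we use.
Section~\ref{S3} contains the result on which all the counterexamples rest (Theorem~\ref{liouville}): a $C^1$ function on $\ell^\infty(I)$ takes the same value at the origin as at the unit vectors $e_i$, with at most $\cg^+$ exceptions, where $\cg=2^{\aleph_0}$. No bound on the function or on its derivative is assumed.
In Section~\ref{Sect4} we deduce that there is a connected abelian Banach-Lie group without non-constant $C^1$ functions (Theorem~\ref{group}).
In Section~\ref{S5} we show that the de~Rham map need be neither surjective nor injective and that connections need not exist (Theorems~\ref{unitary}, \ref{manifold} and~\ref{atiyah}), and we construct non-localizable brackets (Theorem~\ref{nonloc}).
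Section~\ref{S6} treats separable manifolds (Theorem~\ref{separable}). It also shows that the unit ball of $\ell^1$ is not diffeomorphic to $\ell^1$ (Proposition~\ref{ellone}).
In Section~\ref{S7} we apply these results to the groupoids associated to $C^*$-algebras. Earlier ideas are credited next to the proofs that use them.

\section{Preliminaries and notation}\label{S2}

\subsection{Banach manifolds and Lie brackets}

Banach spaces are regarded as real spaces, and differentiability is meant in the sense of Fr\'echet. All our manifolds are metrizable. For a set $I$ we denote by $\ell^\infty(I)$ the space of bounded real functions on $I$, by $\1_B$ the indicator function of $B\subseteq I$, and we put $e_i:=\1_{\{i\}}$. A functional $\mu\in\ell^\infty(I)^*$ is a bounded finitely additive measure on the subsets of $I$, and $|\mu|$ is its total variation. Note that $\mu(e_i)=0$ for all but countably many~$i$.

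On a Banach manifold $M$ the sheaves of smooth forms are a resolution of the constant sheaf $\RR$, by the Poincar\'e lemma. This gives the \emph{de~Rham map}
$$H^k_{\rm dR}(M)\to H^k(M,\RR),$$
whose target is also the singular cohomology of $M$. The map is natural with respect to smooth maps, and for $k=1$ it sends a closed form to its period homomorphism $\pi_1(M)\to\RR$.

We use the terminology of \cite[\S 4.1]{BGJP19}. An \emph{anchored bundle} is a Banach vector bundle $\Ac\to M$ with a bundle morphism $\rho\colon\Ac\to TM$. A \emph{Lie bracket} on it is a real Lie algebra structure on the space of smooth global sections such that
$$[\sigma_1,f\sigma_2]=f[\sigma_1,\sigma_2]+\de f(\rho\sigma_1)\,\sigma_2\qquad(f\in C^\infty(M)).$$
It is \emph{localizable} if it is the member with $O=M$ of a family of Lie brackets $[\cdot,\cdot]_O$ on $\Ac|_O$, for $O\subseteq M$ open, that is compatible with restrictions. A \emph{Banach-Lie algebroid} is an anchored bundle with a localizable bracket that is preserved by~$\rho$.

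\begin{lemma}\label{anchor}
For a localizable bracket, $\rho[\sigma_1,\sigma_2]_O=[\rho\sigma_1,\rho\sigma_2]$ for all sections $\sigma_1,\sigma_2$ over any open set $O$.
\end{lemma}

\begin{proof}
We may assume that $O$ is a chart domain over which $\Ac$ is trivial with nonzero fiber. The Jacobi identity for $\sigma_1,\sigma_2,f\sigma_3$ gives
$\de f\bigl(\rho[\sigma_1,\sigma_2]_O-[\rho\sigma_1,\rho\sigma_2]\bigr)\sigma_3=0$.
Take $\sigma_3$ constant and nonzero, and let $f$ run over the linear functionals.
\end{proof}

\subsection{Stationary sets}

Throughout the paper
$$\lambda:=\cg^+,\qquad\kappa:=\cg^{++},\qquad S:=\{\alpha<\kappa\mid\operatorname{cf}\alpha=\aleph_1\}.$$
Thus $\lambda$ is regular, $\lambda>\aleph_1$ and $\lambda^{\aleph_0}=\lambda$. A subset of $\kappa$ is \emph{stationary} if it meets every closed unbounded subset of $\kappa$. The set $S$ is stationary, every stationary set has cardinality $\kappa$, and a union of at most $\lambda$ nonstationary sets is nonstationary. A function $g$ is \emph{regressive} if $g(\alpha)<\alpha$ on its domain. Fodor's lemma says that a regressive function on a stationary set is constant on a stationary subset. See \cite[Ch.~8]{Je03}.

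A \emph{normal ideal} on $\kappa$ is a family of subsets that contains the singletons but not $\kappa$, and is closed under subsets, under unions of at most $\lambda$ members, and under diagonal unions $\{\alpha\mid\alpha\in\bigcup_{\xi<\alpha}B_\xi\}$. It is \emph{saturated} if every family of sets outside the ideal whose pairwise intersections lie in the ideal has at most $\kappa$ members. We need one deeper fact.

\begin{theorem}[Shelah {\cite[Ch.~XIII]{She82}}; see also \cite{Fo10}]\label{shelah}
Every saturated normal ideal on $\lambda^+$ contains the set $\{\alpha<\lambda^+\mid\operatorname{cf}\alpha\ne\operatorname{cf}\lambda\}$.
\end{theorem}

In particular, no saturated normal ideal on $\kappa$ contains $\kappa\setminus S$.

\subsection{A technical lemma on partitions}

If $\Pc$ is a partition of a set $A$ into nonempty pieces, then $[\alpha]_\Pc$ denotes the piece that contains $\alpha$.

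\begin{definition}
A partition $\Pc$ of a set $A\subseteq S$ is \emph{coarse} if $\{\min P\mid P\in\Pc\}$ is nonstationary.
\end{definition}

\begin{lemma}\label{coarse}
Let $A\subseteq S$.
\begin{enumerate}[\rm(i)]
\item A partition of $A$ is coarse if it has at most $\lambda$ pieces, or if it consists of the fibers of a regressive function, or if $A$ is nonstationary.
\item If $Z\subseteq A$ meets every piece of a coarse partition in a nonstationary set, then $Z$ is nonstationary.
\item The trace of a coarse partition on a subset is coarse. If every piece of a coarse partition is subdivided by a coarse partition, the result is coarse.
\item The common refinement of countably many coarse partitions of $A$ is coarse.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A regressive function is injective on the set of minima of its fibers, so that set is nonstationary by Fodor's lemma. The other two cases are clear.

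(ii) The function $\alpha\mapsto\min[\alpha]_\Pc$ is regressive outside a nonstationary set. If $Z$ were stationary, this function would be constant on a stationary subset of $Z$, which would lie in one piece.

(iii) Apply (ii) to the set of minima of the new partition.

(iv) Let the partitions be $\Pc_n$, put $g_n(\alpha):=\min[\alpha]_{\Pc_n}$, and suppose that the set $Z$ of minima of the common refinement is stationary. After deleting a nonstationary set, all $g_n$ are regressive on $Z$. Then so is $\sup_ng_n$, because $Z\subseteq S$. Hence $\sup_ng_n$ has a constant value $\gamma$ on a stationary set $Z'\subseteq Z$. Now $\alpha\mapsto(g_n(\alpha))_n$ maps $Z'$ injectively into the set of sequences in $\gamma+1$. That set has at most $\lambda^{\aleph_0}=\lambda$ elements, a contradiction.
\end{proof}

\section{Differentiable functions on $\ell^\infty(I)$}\label{S3}

The aim of this section is Theorem~\ref{liouville}. Its proof needs a partition version of Rosenthal's lemma on families of measures \cite{Ro70}.

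\subsection{Partitions that are null for a family of measures}

The topological argument in the next proof is modeled on the link between irresolvable Baire spaces and saturated ideals found by Kunen, Szyma\'nski and Tall \cite{KST86}.

\begin{proposition}\label{null}
Let $A\subseteq S$. For each $\alpha\in A$ let $\nu_\alpha$ be a finite, nonnegative, finitely additive measure on the subsets of $\kappa$ with $\nu_\alpha(\{\alpha\})=0$. Then there is a coarse partition $\Pc$ of $A$ such that $\nu_\alpha([\alpha]_\Pc)=0$ for every $\alpha\in A$.
\end{proposition}

\begin{proof}
We first prove a weaker statement:
\begin{equation}\label{weak}
\text{some coarse partition $\Pc$ of $A$ has $\nu_\alpha([\alpha]_\Pc)<\nu_\alpha(\kappa)$ whenever $\nu_\alpha\neq0$.}
\end{equation}
The points with $\nu_\alpha=0$ can be put into one piece, so in Steps 1--3 we assume that all $\nu_\alpha$ are nonzero. Call a set $B\subseteq A$
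\begin{itemize}
\item \emph{open} if $\nu_\alpha(\kappa\setminus B)=0$ for every $\alpha\in B$;
\item \emph{leaky} if $\nu_\alpha(\kappa\setminus B)>0$ for every $\alpha\in B$.
\end{itemize}
Unions of open sets are open, and so is the intersection of two open sets. Thus every $B\subseteq A$ has a largest open subset $B^\circ$. Subsets of leaky sets are leaky. Singletons are leaky and are not open.

Let $J$ be the family of subsets of $A$ that have a coarse partition into leaky sets. Statement \eqref{weak} says that $A\in J$. By Lemma~\ref{coarse}, $J$ contains the nonstationary subsets of $A$, is closed under subsets, and contains every set that has a coarse partition into members of $J$. In particular it is closed under unions of at most $\lambda$ members. It is also closed under diagonal unions, as one sees by partitioning according to the least $\xi$ with $\alpha\in B_\xi$.

\smallskip
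{\bf Step 1}: {\it If $B^\circ=\emptyset$, then $B\in J$.}

We distribute the points of $B$ between two sets $C_0$ and $C_1$ by transfinite recursion. Let $C_0'$ and $C_1'$ be the parts constructed so far. If $B\setminus(C_0'\cup C_1')$ is nonempty then it is not open, so it contains a point $\beta$ with
$$\nu_\beta\bigl((\kappa\setminus B)\cup C_0'\cup C_1'\bigr)>0.$$
Put $\beta$ into $C_1$ if $\nu_\beta(C_0')>0$, and into $C_0$ otherwise. In both cases the complement of the set that receives $\beta$ has positive $\nu_\beta$-measure. So $C_0$ and $C_1$ are leaky, and $B\in J$.

\smallskip
{\bf Step 2}: {\it The union $W$ of all open members of $J$ belongs to $J$.}

Choose a maximal family $(O_j)$ of pairwise disjoint nonempty open members of $J$, and let $O$ be its union. A nonempty open subset of $W\setminus O$ would meet an open member of $J$, and the intersection would contradict maximality. Hence $W\setminus O\in J$ by Step~1.

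Let $Z$ be the set of the points $\min O_j$. A nonempty open subset of $Z$ would meet some $O_j$ in an open singleton. Hence $Z\in J$ by Step~1. Finally, the sets $O_j\setminus Z$ belong to $J$ and are the fibers of the regressive function on $O\setminus Z$ that equals $\min O_j$ on $O_j\setminus Z$. Hence $O\setminus Z\in J$.

\smallskip
{\bf Step 3}: {\it $A\in J$.}

Otherwise $J':=\{B\subseteq\kappa\mid B\cap A\in J\}$ is a normal ideal that contains $\kappa\setminus S$. Let $(B_j)$ be a family of subsets of $A$ outside $J$ whose pairwise intersections lie in $J$. Since $B_j\setminus B_j^\circ\in J$ by Step~1 and $W\in J$ by Step~2, the sets $B_j^\circ\setminus W$ are nonempty. They are pairwise disjoint, because $B_j^\circ\cap B_k^\circ$ is an open member of $J$ for $j\ne k$. So there are at most $\kappa$ of them, and $J'$ is saturated. This contradicts Theorem~\ref{shelah} and proves \eqref{weak}.

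\smallskip
{\bf Step 4}: {\it Iteration.}

We define successively finer coarse partitions $\Pc_\xi$ of $A$ for $\xi<\omega_1$, starting from the trivial one. To obtain $\Pc_{\xi+1}$, apply \eqref{weak} to each $P\in\Pc_\xi$ and the measures $\nu_\alpha(\,\cdot\,\cap P)$. At limit ordinals take the common refinement. These partitions are coarse by Lemma~\ref{coarse}(iii)--(iv).

For fixed $\alpha$ the numbers $\nu_\alpha([\alpha]_{\Pc_\xi})$ decrease strictly as long as they are positive. There is no strictly decreasing $\omega_1$-sequence of reals, so they vanish from some $\xi(\alpha)<\omega_1$ on. Divide $A$ into the at most $\aleph_1$ sets $\{\alpha\mid\xi(\alpha)=\xi\}$, and subdivide each of them by the trace of the corresponding $\Pc_\xi$. This is the required partition.
\end{proof}

\subsection{The main estimate}

It is classical that on a space without bump functions one can travel far along a path on which a given function hardly changes (\cite{Ku54}, \cite{BF66}). The end point of such a path is not under control. We shall run two such paths, one from $0$ and one from $e_\alpha$, and make them meet. Related arguments were used by Wells \cite{We73} and H\'ajek \cite{Ha98} for functions on $c_0$ with uniformly continuous derivative. Here Proposition~\ref{null} replaces the uniformity.

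\begin{theorem}\label{liouville}
Let $I$ be a set, $f\colon\ell^\infty(I)\to\RR$ a $C^1$ function and $x\in\ell^\infty(I)$. Then
$$f(x+e_i)=f(x)$$
for all $i\in I$ outside a set of cardinality at most $\cg^+$.
\end{theorem}

\begin{proof}
We may assume $x=0$. If the conclusion fails, restrict $f$ to the functions supported on $\kappa$ exceptional indices. We may thus assume that $I=\kappa$ and $f(e_\alpha)\ne f(0)$ for all $\alpha<\kappa$. To reach a contradiction it suffices to show, for each $\varepsilon>0$, that
\begin{equation}\label{twoeps}
|f(e_\alpha)-f(0)|\le2\varepsilon
\end{equation}
for all $\alpha\in S$ outside a nonstationary set. Indeed, $S$ is not a countable union of nonstationary sets.

For $z\in\ell^\infty(\kappa)$ let $r(z)$ be the largest number of the form $2^{-k}$, $k\ge0$, such that $\|\de f(z')-\de f(z)\|\le\varepsilon$ whenever $\|z'-z\|\le2^{-k}$. By continuity of $\de f$, the function $r$ is bounded away from zero near every point. By the mean value inequality,
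\begin{equation}\label{step}
|f(z+\delta v)-f(z)|\le\varepsilon\delta
\quad\text{if }\|v\|\le1,\ \de f(z)v=0,\ 0\le\delta\le r(z).
\end{equation}

\smallskip
{\bf Step 1}: {\it Construction of the paths.}

We define successively finer coarse partitions $\Pc_n$ of $S$, and for each $P\in\Pc_n$ a vector $x_{n,P}$ and a number $t_{n,P}\in[0,1]$. Start with $\Pc_0=\{S\}$, $x_{0,S}=0$ and $t_{0,S}=0$. For $\alpha\in P\in\Pc_n$ write
$$x_n(\alpha):=x_{n,P},\qquad t_n(\alpha):=t_{n,P},\qquad
y_n(\alpha):=x_n(\alpha)+(1-t_n(\alpha))e_\alpha,$$
$$\delta_n(\alpha):=\min\{r(x_n(\alpha)),\ r(y_n(\alpha)),\ 1-t_n(\alpha)\}.$$
Fix $P\in\Pc_n$, and for $\alpha\in P$ consider the measure
$$\nu_\alpha(B):=|\de f(x_{n,P})|(B\setminus\{\alpha\})+|\de f(y_n(\alpha))|(B\setminus\{\alpha\}).$$
The function $\delta_n$ takes countably many values on $P$. By Proposition~\ref{null} and Lemma~\ref{coarse}, $P$ has a coarse partition into pieces $Q$ such that $\delta_n$ has a constant value $\delta_Q$ on $Q$, and $\nu_\alpha(Q)=0$ for all $\alpha\in Q$. These pieces, for all $P$, form $\Pc_{n+1}$. Put
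$$x_{n+1,Q}:=x_{n,P}+\delta_Q\1_Q,\qquad t_{n+1,Q}:=t_{n,P}+\delta_Q .$$
For $\alpha\in Q$ we then have
\begin{equation}\label{increments}
x_{n+1}(\alpha)-x_n(\alpha)=\delta_n(\alpha)\1_Q,\qquad
y_{n+1}(\alpha)-y_n(\alpha)=\delta_n(\alpha)\1_{Q\setminus\{\alpha\}},
\end{equation}
and, since $\nu_\alpha(Q)=0$,
\begin{equation}\label{derivatives}
\de f(x_n(\alpha))\1_Q=\de f(x_n(\alpha))e_\alpha,\qquad
\de f(y_n(\alpha))\1_{Q\setminus\{\alpha\}}=0.
\end{equation}

\smallskip
{\bf Step 2}: {\it For every $\alpha\in S$ the two paths meet.}

Suppose that $t_n(\alpha)<1$ for all $n$. Then $\delta_n(\alpha)=\min\{r(x_n(\alpha)),r(y_n(\alpha))\}$ for all $n$, and $\sum_n\delta_n(\alpha)\le1$. By \eqref{increments} the sequences $x_n(\alpha)$ and $y_n(\alpha)$ converge. Hence $\delta_n(\alpha)$ is bounded away from zero, which is absurd. So $t_N(\alpha)=1$ for some $N$, and then $x_N(\alpha)=y_N(\alpha)$.

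\smallskip
{\bf Step 3}: {\it For most $\alpha$ the function $f$ hardly changes along both paths.}

Let $Z_n:=\{\alpha\in S\mid\de f(x_n(\alpha))e_\alpha\ne0\}$. Since $x_n$ is constant on each piece of $\Pc_n$, the set $Z_n$ meets each piece in a countable set. By Lemma~\ref{coarse}(ii) it is nonstationary, and so is $\bigcup_nZ_n$. For $\alpha\in S$ outside this union, \eqref{step}--\eqref{derivatives} give
$$|f(x_N(\alpha))-f(x_0(\alpha))|\le\varepsilon,\qquad
|f(y_N(\alpha))-f(y_0(\alpha))|\le\varepsilon .$$
As $x_0(\alpha)=0$, $y_0(\alpha)=e_\alpha$ and $x_N(\alpha)=y_N(\alpha)$, this proves \eqref{twoeps}.
\end{proof}

\begin{remark}
The theorem is false for $c_0(I)$. If $\theta\in C^\infty(\RR)$ vanishes near $0$ and $\theta(1)=1$, then $\sum_i\theta(x_i)$ is a smooth function on $c_0(I)$ that equals $0$ at the origin and $1$ at every $e_i$. The proof above uses the vectors $\1_Q$ for large sets~$Q$.
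\end{remark}

\section{A Banach-Lie group without differentiable functions}\label{Sect4}

Banaszczyk constructed quotients of Banach spaces by discrete subgroups that have no nontrivial continuous characters (see \cite{Ba91}). The group below is of the same kind, but it has a much stronger property.

\begin{theorem}\label{group}
There are a nonzero Banach space $Y$ and a discrete subgroup $\Gamma\subseteq Y$ such that every $C^1$ map from the Banach-Lie group $G=Y/\Gamma$ into a Banach space is constant. One can take for $Y$ the self-adjoint part of a commutative $C^*$-algebra.
\end{theorem}

\begin{proof}
Let $I$ have cardinality $2^\kappa$, and let $Y\subseteq\ell^\infty(I)$ be the closed subalgebra of functions whose support has at most $\kappa$ elements. Then $Y$ has cardinality $2^\kappa$, so we may write $Y=\{a_\xi\mid\xi<2^\kappa\}$. Choose recursively sets $I_\xi\subseteq I$ of cardinality $\kappa$ such that $I_\xi$ is disjoint from $I_\eta$ for $\eta<\xi$, and from the support of $a_\eta$ for $\eta\le\xi$. This is possible because fewer than $2^\kappa$ points are excluded at each stage. Let $\Gamma$ be generated by the vectors
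$$a_\xi+e_i\qquad(\xi<2^\kappa,\ i\in I_\xi).$$
In a nontrivial integer combination of these vectors, let $\xi$ be the largest ordinal for which some $a_\xi+e_i$ has a nonzero coefficient. The $i$-th coordinate of the combination equals that coefficient, so its norm is at least $1$. Thus $\Gamma$ is discrete, and $G$ is a connected Banach-Lie group with Lie algebra~$Y$.

Let $f\colon Y\to\RR$ be a $\Gamma$-periodic $C^1$ function. Since $\ell^\infty(I_\xi)\subseteq Y$ and $|I_\xi|>\cg^+$, Theorem~\ref{liouville} gives $i\in I_\xi$ with
$$f(a_\xi)=f(a_\xi+e_i)=f(0).$$
As $\xi$ is arbitrary, $f$ is constant. The vector-valued case follows by the Hahn-Banach theorem.
\end{proof}

\begin{remark}
All smooth vector fields and differential forms on $G$ are therefore translation invariant. Every smooth map from $G$ to a manifold whose points are separated by smooth functions is constant.
\end{remark}

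\section{De Rham cohomology, connections and Lie brackets}\label{S5}

In this section
$$X:=\ell^\infty(\kappa),\qquad \Ag:=X\oplus{\rm i}X,\qquad\Lambda:=X\cap\ZZ^\kappa .$$
Thus $\Ag$ is a commutative von Neumann algebra. The map $w\mapsto\exp(2\pi{\rm i}w)$ identifies $\Ag/\Lambda$ with the open set $\Ag^\times$ of invertible elements, and $X/\Lambda$ with the unitary group $\U(\Ag)$. The vectors $e_i$ are linearly independent and $\RR$ is divisible, so we can fix a group homomorphism
$$h\colon\Lambda\to\RR\quad\text{with}\quad h(e_i)=1\text{ for all }i<\kappa .$$

\begin{lemma}\label{period}
Let $F\colon X\to\RR$ be a $C^1$ function and $c\in\RR$. If $F(n)=F(0)+c\,h(n)$ for all $n\in\Lambda$, then $c=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{liouville}, $F(e_i)=F(0)$ for some $i$.
\end{proof}

\subsection{The de Rham map}

\begin{theorem}\label{unitary}
The de~Rham map is not surjective in degree one for $\U(\Ag)$, nor for the open subset $\Ag^\times$ of the Banach space~$\Ag$.
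\end{theorem}

\begin{proof}
Both manifolds have fundamental group $\Lambda$, so $h$ is a real cohomology class. A closed $1$-form with periods $h$ would pull back to $\de F$ on the universal covering, with $F(n)=F(0)+h(n)$. This contradicts Lemma~\ref{period}.
\end{proof}

\begin{theorem}\label{manifold}
There is a Banach manifold $M$, homeomorphic to $\U(\Ag)\times\RR^2$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The de~Rham map of $M$ is not injective in degree two.
\item There is no injective $C^1$ map from $M$ into a Banach space.
\item There is no linear connection on $TM$. Hence $M$ has no spray and no local addition.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the quotient of $X\times\RR^2$ by the action of $\Lambda$ given by
$$\tau_n(x,p,q):=\bigl(x+n,\ p+h(n)(1-\cos q),\ q\bigr).$$
It is a smooth principal $\RR$-bundle over $\U(\Ag)\times\RR$, with $\RR$ acting on~$p$. The base is paracompact, so the bundle has a continuous section, and $M$ is homeomorphic to $\U(\Ag)\times\RR^2$ over $\U(\Ag)$. In particular the smooth section $\iota\colon\U(\Ag)\to M$ defined by $p=q=0$ is a homotopy equivalence.

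(i) The closed form $\de p\wedge\de q$ is invariant and descends to a form $\omega$ on $M$. Since $\iota^*\omega=0$, its class in $H^2(M,\RR)$ is zero. Suppose that $\omega$ has a primitive. This pulls back to an invariant form $p\,\de q+\de F$, and invariance means
$$\de(F\circ\tau_n-F)=-h(n)(1-\cos q)\,\de q .$$
Integrate along the segment from $(0,0,0)$ to $(0,0,2\pi)$. The function $F_1(x):=F(x,0,2\pi)-F(x,0,0)$ then satisfies $F_1(n)=F_1(0)-2\pi h(n)$, contrary to Lemma~\ref{period}.

(ii) Let $f$ be an invariant real $C^1$ function. For a suitable $i$, Theorem~\ref{liouville} gives
$$f(0,0,\pi)=f(e_i,2,\pi)=f(0,2,\pi).$$
The points $(0,0,\pi)$ and $(0,2,\pi)$ have distinct images in $M$, and by the Hahn-Banach theorem no $C^1$ map into a Banach space separates them.

(iii) A linear connection pulls back to a smooth field $z\mapsto C_z$ of bilinear Christoffel maps on $X\times\RR^2$ such that, for $\tau=\tau_n$,
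\begin{equation}\label{christoffel}
C_{\tau(z)}\bigl(\de\tau(z)u,\de\tau(z)v\bigr)=\de\tau(z)\,C_z(u,v)-\de^2\tau(z)(u,v).
\end{equation}
At $z=0$ the map $\de\tau_n$ is the identity and $\de^2\tau_n(\partial_q,\partial_q)=h(n)\partial_p$. So the $p$-component $F(x)$ of $C_{(x,0,0)}(\partial_q,\partial_q)$ satisfies $F(n)=F(0)-h(n)$, contrary to Lemma~\ref{period}.

A spray determines a linear connection \cite{La01}. So does a local addition: once normalized to have fiber derivative equal to the identity along the zero section, it reads $z+v-\frac12C_z(v,v)+o(\|v\|^2)$ in charts, and $C$ obeys \eqref{christoffel}.
\end{proof}

\subsection{The Atiyah sequence}

In finite dimensions every transitive Lie algebroid has a connection, and over a contractible base it is trivial \cite{Ma05}. Neither statement survives for the transitive Banach-Lie groupoids and algebroids of \cite[\S 6]{BGJP19}.

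\begin{theorem}\label{atiyah}
Over a smoothly contractible open subset $B$ of a Banach space there is a smooth principal $\RR$-bundle $P$ whose Atiyah sequence
$$0\to B\times\RR\to TP/\RR\to TB\to0$$
has no smooth splitting. In particular $P$ is not smoothly trivial, and neither is its gauge groupoid, which is a transitive Banach-Lie groupoid over~$B$.
\end{theorem}

\begin{proof}
Let
$$B:=(\Ag^\times\times\RR)\cup(\Ag\times(0,\infty))\subseteq\Ag\times\RR .$$
To contract $B$, move the real coordinate linearly to $1$ and then contract $\Ag$ linearly. Choose $\chi\in C^\infty(\RR)$ with $\chi(s)=0$ for $s\ge0$ and $\chi'(-1)=1$. Over $\Ag^\times\times\RR$ let $P$ be the quotient of $\Ag\times\RR\times\RR$ by the action
$$n\cdot(w,s,p):=(w+n,\ s,\ p+h(n)\chi(s)).$$
Where $s>0$ the coordinate $p$ descends to $P$ and trivializes it. We use this trivialization to extend $P$ over $\Ag\times(0,\infty)$.

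A splitting is a principal connection. It pulls back to an invariant form $\de p+\vartheta$, where $\vartheta$ is a $1$-form on $\Ag\times\RR$ with
$$\vartheta_{(w+n,s)}=\vartheta_{(w,s)}-h(n)\chi'(s)\,\de s .$$
Then $F(x):=\vartheta_{(x,-1)}(\partial_s)$ contradicts Lemma~\ref{period}.
\end{proof}

\subsection{Non-localizable Lie brackets}

We give two answers to the question in \cite[Rem.~4.6]{BGJP19}. In the first one the bundle has finite rank, and in the second one it is trivial.

\begin{theorem}\label{nonloc}
There is a non-localizable Lie bracket, preserved by the anchor, on each of the following:
\begin{enumerate}[\rm(i)]
\item an anchored bundle of rank four over a connected open subset of a Banach space;
\item a trivial Banach bundle with zero anchor over a connected Banach-Lie group.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Over $\Ag^\times\times\RR^3$ let $\Ac$ be the quotient of the trivial bundle with fiber $\RR^2\oplus\RR^2$ over $\Ag\times\RR^3$ by the action
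$$n\cdot(w,y;a,b):=(w+n,y;\ a+h(n)b,\ b).$$
The formula
$$\rho(w,y;a,b):=b_1\,\partial_{y_1}+b_2\,(\partial_{y_2}+y_1\partial_{y_3})$$
is invariant and defines an anchor. A global section is a pair of smooth maps $a,b\colon\Ag\times\RR^3\to\RR^2$, with $b$ periodic and
$$a(w+n,y)=a(w,y)+h(n)b(w,y).$$
Lemma~\ref{period}, applied to the components of $x\mapsto a(w+x,y)$, shows that $b=0$. So $\rho$ annihilates every global section, and the zero bracket is a Lie bracket preserved by~$\rho$. If it were localizable, the distribution $\rho(\Ac)$ would be involutive by Lemma~\ref{anchor}. But
$[\partial_{y_1},\partial_{y_2}+y_1\partial_{y_3}]=\partial_{y_3}$ does not lie in it.

(ii) Let $G=Y/\Gamma$ be as in Theorem~\ref{group}, let $E$ be a Banach space with a discontinuous linear functional $\ell$, and let $\Ac:=G\times(E\oplus\RR)$ with zero anchor. All smooth functions and all smooth sections are constant. Hence
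$$[(a,s),(b,t)]:=(0,\ \ell(a)t-\ell(b)s)$$
is a Lie bracket on $\Ac$. Suppose that it is localizable, and identify a small ball $O\subseteq Y$ around $0$ with an open subset of $G$. For smooth $\sigma\colon O\to E$ let $T\sigma\in C^\infty(O)$ be the last component of $[(\sigma,0),(0,1)]_O$. By compatibility with restrictions, $T\sigma=\ell(a)$ on every open set on which $\sigma$ has the constant value~$a$.

Choose $0\ne\varphi\in Y^*$, and smooth functions $\psi_k$ with disjoint compact supports in $(0,\infty)$ such that $\psi_k=1$ near $1/k$. As $\ell$ is unbounded, there are $a_k\in E$ with $\ell(a_k)=1$ and $\|a_k\|\,\|\psi_k\|_{C^k}\le2^{-k}$. Then $\sigma:=\sum_k(\psi_k\circ\varphi)a_k$ is smooth. We have $T\sigma=1$ where $\varphi=1/k$, and $T\sigma=0$ where $\varphi<0$. So $T\sigma$ is discontinuous at $0$, a contradiction.
\end{proof}

\section{Separable Banach manifolds}\label{S6}

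\subsection{A substitute for partitions of unity}

A \emph{bounded local identity} on a Banach space $\MM$ is a smooth map $H\colon\MM\to\MM$ with bounded range that agrees with the identity near~$0$. Such maps were studied by Atkin \cite{At01} and by Belitskii and Rayskin \cite{BR19}. If $H$ exists, then every germ at $x_0\in\MM$ of a smooth map $\sigma$ into a Banach space has a global smooth representative, namely
\begin{equation}\label{germ}
x\mapsto\sigma\bigl(x_0+\varepsilon H((x-x_0)/\varepsilon)\bigr)\qquad\text{for small }\varepsilon>0.
\end{equation}

\begin{theorem}\label{separable}
Let $M$ be a separable metrizable Banach manifold whose model spaces have bounded local identities. Then the following assertions hold.
\begin{enumerate}[\rm(i)]
\item Let $\Ec$ be the sheaf of smooth sections of a Banach vector bundle over $M$. Then every germ in $\Ec$ comes from a global section, and $H^k(M,\Ec)=0$ for all $k\ge1$.
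\item Smooth functions separate the points of $M$, and the de~Rham map is an isomorphism in every degree.
\item Every Banach vector bundle over $M$ has a linear connection, and the Atiyah sequence of every Banach principal bundle over $M$ splits.
\item Every Lie bracket on an anchored bundle over $M$ is localizable and defines a Banach-Lie algebroid.
\end{enumerate}
\end{theorem}

Extension theorems for sections under a hypothesis of this kind are due to Atkin \cite{At01}, \cite{At02}. Lemma~\ref{extend} and the extension statement in (i) follow his line of thought, and we include proofs of the versions that we need.

Let $\Zc(M)$ be the family of closed subsets of $M$ that are locally zero sets of nonnegative smooth functions. It is closed under finite unions and intersections. In a separable Banach space there are functionals $\varphi_j$ of norm one with $\|x\|=\sup_j\varphi_j(x)$. Let $\theta\ge0$ be smooth, bounded together with each of its derivatives, and zero exactly on $(-\infty,0]$. Then
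$$\sum_j2^{-j}\theta(\varphi_j(x)-r)$$
is smooth and vanishes exactly where $\|x\|\le r$. So closed balls and points are zero sets. A \emph{ball in $M$} will mean a closed subset of $M$ that some chart maps onto a closed ball of positive radius. Points and balls of $M$ belong to $\Zc(M)$. Since $M$ is regular, every point has a neighborhood basis of balls.

\begin{lemma}\label{extend}
Let $\MM$ be a separable Banach space with a bounded local identity, and let $Z\in\Zc(\MM)$. Every smooth map $\sigma$ from a neighborhood of $Z$ into a Banach space agrees near $Z$ with a smooth map defined on all of~$\MM$.
\end{lemma}

\begin{proof}
By \eqref{germ} and separability, $\MM$ is covered by the interiors of closed balls $K_1,K_2,\dots$ such that $Z\cap K_n$ is the zero set of a global smooth function $b_n\ge0$, and $\sigma$ agrees near $Z\cap K_n$ with a global smooth map $\sigma_n$. Put $W_n:=K_1\cup\dots\cup K_n$ and $W_0:=\emptyset$. Choose a smooth $a_n\ge0$ with zero set $W_{n-1}$, and $\chi\in C^\infty(\RR)$ equal to $0$ near $0$ and to $1$ near~$1$.

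Starting from $\tau_0=0$, we define global smooth maps $\tau_n$ with $\tau_n=\sigma$ near $Z\cap W_n$ and $\tau_n=\tau_{n-1}$ near $W_{n-1}$. Given $\tau_{n-1}$, the difference $\sigma_n-\tau_{n-1}$ vanishes near the zero set $Z\cap K_n\cap W_{n-1}$ of $a_n+b_n$. Therefore
$$\tau_n:=\tau_{n-1}+\chi\Bigl(\frac{a_n}{a_n+b_n}\Bigr)(\sigma_n-\tau_{n-1})$$
is a well-defined smooth map. It equals $\tau_{n-1}$ near $W_{n-1}$ and $\sigma_n$ near $Z\cap K_n$, as required. The sequence $(\tau_n)$ is eventually constant on the interior of each $K_m$, and its limit is the desired map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separable}]
For a sheaf $\Fc$ and a closed set $Z$, let $\Fc(Z)$ be the group of sections of $\Fc|_Z$. As $M$ is metrizable, these are the germs of sections defined near $Z$ \cite[II.3.3]{Go58}. Sections over two closed sets that agree on the intersection glue to a section over the union. Call $\Fc$ \emph{$\Zc$-soft} if $\Fc(M)\to\Fc(Z)$ is onto for every $Z\in\Zc(M)$. Flabby sheaves are $\Zc$-soft.

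\smallskip
{\bf Step 1}: {\it $\Ec$ is $\Zc$-soft.}

Cover $M$ by the interiors of balls $K_1,K_2,\dots$ near each of which the bundle is trivial. Given a section over $Z\in\Zc(M)$, suppose that it has been extended to $Z':=Z\cup K_1\cup\dots\cup K_{n-1}$. In the chart of $K_n$, the set $Z'\cap K_n$ becomes a member of $\Zc(\MM)$. By Lemma~\ref{extend} the section extends from $Z'\cap K_n$ to $K_n$, hence from $Z'$ to $Z'\cup K_n$. The successive extensions define a global section.

\smallskip
{\bf Step 2}: {\it $\Zc$-soft sheaves are acyclic.}

Let $0\to\Fc\to\Gc\to\Hc\to0$ be exact, with $\Fc$ a $\Zc$-soft sheaf and $\Gc$ flabby. Let $Z\in\Zc(M)$ and $u\in\Hc(Z)$. Cover $M$ by the interiors of balls $K_n$ such that $u$ lifts to $\Gc$ over each $Z_n:=Z\cap K_n$. Suppose that $u$ has been lifted over $Z_1\cup\dots\cup Z_{n-1}$. On the intersection of this set with $Z_n$, the two lifts differ by a section of $\Fc$, which extends to $M$. Correcting the lift over $Z_n$ by that extension, we get a lift over $Z_1\cup\dots\cup Z_n$ that extends the previous one. Thus $\Gc(Z)\to\Hc(Z)$ is onto.

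It follows that $\Hc$ is $\Zc$-soft and, taking $Z=M$, that $H^1(M,\Fc)=0$. Since $H^{k+1}(M,\Fc)\simeq H^k(M,\Hc)$ for $k\ge1$, induction proves acyclicity. This gives~(i).

\smallskip
{\bf Step 3}: {\it Assertions {\rm(ii)} and {\rm(iii)}.}

Two-point sets belong to $\Zc(M)$, so smooth functions separate points. By (i) the de~Rham resolution of the constant sheaf is acyclic, and this proves~(ii). Linear connections, and likewise splittings of an Atiyah sequence, exist locally and form a torsor under the sheaf of sections of a Banach vector bundle. By the vanishing of $H^1$, this torsor has a global section.

\smallskip
{\bf Step 4}: {\it Assertion {\rm(iv)}.}

Let $x\in M$, and let $\phi\ge0$ be a smooth function on an open neighborhood $O$ of $x$ that vanishes exactly at~$x$. Since $H^1(M,C^\infty)=0$, we can write $\log\phi=u_2-u_1$ on $O\setminus\{x\}$, with $u_1\in C^\infty(O)$ and $u_2\in C^\infty(M\setminus\{x\})$. The functions $\phi\,e^{u_1}$ and $e^{u_2}$ glue to $f\in C^\infty(M)$, which vanishes exactly at~$x$.

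If a global section $\sigma$ vanishes near $x$, then $\sigma=f\sigma'$ for a smooth section $\sigma'$ that also vanishes near $x$. By the Leibniz rule, $[\sigma_1,\sigma](x)=0$ for every $\sigma_1$. So the value of a bracket at $x$ depends only on the germs at $x$ of its arguments. By (i) all germs of sections and of functions have global representatives. Hence the bracket induces Lie brackets on local sections, compatible with restrictions. The anchor preserves them by Lemma~\ref{anchor}.
\end{proof}

\subsection{The space $\ell^1$}

The hypothesis on the model spaces in Theorem~\ref{separable} is a real restriction. The following separable companion of Theorem~\ref{liouville} shows this. It also shows that the classification of separable Hilbert manifolds by homotopy type (see \cite{EE70}) has no analogue for $\ell^1$.

\begin{proposition}\label{ellone}
If $F\colon\ell^1\to\ell^1$ is a $C^2$ map and $\de F(0)$ is invertible, then $F$ is unbounded. Hence $\ell^1$ has no bounded local identity, and it is not $C^2$-diffeomorphic to its open unit ball.
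\end{proposition}

\begin{proof}
We may assume that $\de F(0)$ is the identity. Let $g(x)$ be the limit of the diagonal entries $(\de F(x)e_n)_n$ along a fixed free ultrafilter. Then $g$ is a $C^1$ function and $g(0)=1$. Fix $R,\varepsilon>0$ and put
$$\Psi(x,t):=\|F(x)\|+(R-t)g(x).$$
Let $r(x)$ be the largest $2^{-k}$, $k\ge0$, such that $\de F$ and $\de g$ stay within $\varepsilon$ of their values at $x$ on the closed ball of radius $2^{-k}$ around~$x$.

Given $(x,t)$ with $0\le t<R$, let $\delta:=\min\{r(x),R-t\}$. Choose $n$ with $|F(x)_n|\le\varepsilon\delta$ and $(\de F(x)e_n)_n\ge g(x)-\varepsilon$. For $v,w\in\ell^1$ one has
$$\tfrac12(\|v+w\|+\|v-w\|)=\sum_j\max\{|v_j|,|w_j|\}\ge\|v\|-|v_n|+|w_n|.$$
Therefore the average over the two signs of $\|F(x\pm\delta e_n)\|$ is at least $\|F(x)\|+\delta g(x)-3\varepsilon\delta$. The average of $g(x\pm\delta e_n)$ is at least $g(x)-\varepsilon\delta$. So for one of the signs,
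$$\Psi(x\pm\delta e_n,t+\delta)\ge\Psi(x,t)-(3+R)\varepsilon\delta .$$
Iterate this step, starting from $(0,0)$. As in Step~2 of the proof of Theorem~\ref{liouville}, we reach $t=R$ after finitely many steps. At the final point $\|F(x)\|\ge R-(3+R)R\varepsilon$. Since $R$ and $\varepsilon$ are arbitrary, $F$ is unbounded.
\end{proof}

\section{Perspectives on groupoids associated to $C^*$-algebras}\label{S7}

For a unital $C^*$-algebra $\Ag$, let $\Gc(\Ag)\tto Q(\Ag)$ be the groupoid of pairs of mutual generalized inverses over the idempotents. Let $\Uc(\Ag)\tto\Pc(\Ag)$ be the groupoid of partial isometries over the orthogonal projections. Both are locally transitive Banach-Lie groupoids, and the four manifolds are split submanifolds of $\Ag$ or of $\Ag\times\Ag$ \cite[Th.~7.3 and Th.~7.6]{BGJP19}.

\begin{corollary}
If $\Ag$ is separable, then all the conclusions of Theorem~\ref{separable} hold for $\Gc(\Ag)$, $Q(\Ag)$, $\Uc(\Ag)$ and $\Pc(\Ag)$. More generally, they hold for every separable metrizable manifold modeled on split real subspaces of $C^*$-algebras. On the other hand, the de~Rham theorem fails for $\Uc(\Ag)$ when $\Ag$ is the von Neumann algebra of Section~\ref{S5}.
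\end{corollary}

\begin{proof}
Let $\theta\in C_c^\infty(\RR)$ be real-valued, with $\theta(t)=t$ near $0$. On the self-adjoint part of a $C^*$-algebra, the $k$-th derivative of $a\mapsto e^{{\rm i}sa}$ has norm at most $|s|^k$, by Duhamel's formula. Fourier inversion then shows that $a\mapsto\theta(a)$ is smooth. So $a+{\rm i}b\mapsto\theta(a)+{\rm i}\theta(b)$ is a bounded local identity. Composing it with a projection gives one on every split real subspace, and Theorem~\ref{separable} applies.

For the algebra of Section~\ref{S5}, the isotropy group $\U(\Ag)$ is open and closed in $\Uc(\Ag)$. So the last assertion follows from Theorem~\ref{unitary}.
\end{proof}

\begin{remark}
The same argument shows that the model spaces of all the counterexamples in Sections~\ref{Sect4} and~\ref{S5} have bounded local identities. So it is exactly the separability hypothesis of Theorem~\ref{separable} that they violate. Two cases are not decided here: separable manifolds modeled on spaces such as $\ell^1$, and manifolds modeled on infinite-dimensional von Neumann algebras with separable predual.
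\end{remark}

\end{document}
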